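\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\dlr}{\overset{*}{\leftrightarrow}}
\newcommand{\Circ}{\mathrm{Circ}}
\DeclareMathOperator{\diam}{diam}

\title{Planar random-cluster model: a short proof of the\\
crossing estimates in general quads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Manolescu and Tassion proved that, for the critical
random-cluster model on $\Z^2$ with $q\in[1,4)$, the probability of crossing a
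quad is bounded away from $0$ and $1$ in terms of its extremal distance alone,
whatever the boundary conditions. We give a shorter proof of the full theorem
from the same input, the crossing estimate for rectangles. We keep their
induction over scales and replace the two other parts of their argument. The
first moment estimate now comes from an \emph{inequality comparing a rectangle
with an arbitrary subgraph of it}. The passage to general quads comes from a
\emph{length--area argument} that treats all extremal distances at once.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Many arguments in planar percolation reveal a cluster and then continue in the
unexplored region. The boundary of this region is rough, and in a dependent
model it repels the remaining clusters. One therefore needs to know that large
clusters touch a free boundary of any shape. For the critical random-cluster
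model with $1\le q<4$, this is the main theorem of Duminil-Copin, Manolescu and
Tassion \cite{DMT}. It yields the separation and quasi-multiplicativity of
general arm events, and it is an input to the recent preprint \cite{OAI} on the
scaling limit of the model. The purpose of this paper is to simplify its proof.

\subsection{The random-cluster model}

Throughout, $q\in[1,4)$ is fixed and the edge-weight takes its critical value
$p=\sqrt q/(1+\sqrt q)$ \cite{BD}. Let $G$ be a finite subgraph of $\Z^2$ and
$\xi$ a partition of some of its vertices. A configuration $\omega$ declares
each edge of $G$ open or closed, and has probability
\[
\phi_G^\xi[\omega]\ \propto\ \sqrt q^{\,|\omega|}\,q^{k(\omega^\xi)} .
\]
Here $|\omega|$ counts the open edges, and $k(\omega^\xi)$ counts the clusters
once each class of $\xi$ has been \emph{wired} into a single vertex. We write
$\phi_G^0$ if nothing is wired and $\phi_G^W$ if one set $W$ is wired. The same
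symbols denote expectations. Edges outside $G$ are regarded as closed. The event
$A\lr B$ requires an open path from $A$ to $B$; wirings may not be used in it.

A \emph{discrete domain} $\D$ consists of a simple loop of $\Z^2$ and all the
vertices and edges that it encloses. Its boundary $\partial\D$ is the vertex set
of the loop. \emph{Boundary conditions} are partitions of $\partial\D$, and
$\phi^1_\D:=\phi_\D^{\partial\D}$.

We write $B(z,t)$ for the closed Euclidean disc, $\La_t(x):=x+[-t,t]^2$ and
$\La_t:=\La_t(0)$. A subset of the plane also stands for the graph formed by the
vertices and edges of $\Z^2$ that it contains.

\subsection{Crossing estimates in quads}

A \emph{quad} is a discrete domain with four distinct boundary vertices
$a,b,c,d$ in counterclockwise order. They cut the loop into closed arcs $(ab)$,
$(bc)$, $(cd)$, $(da)$. There is a unique $\ell>0$ for which the inside of the
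loop is a conformal image of $(0,1)\times(0,\ell)$, with the bottom and top
sides corresponding to $(ab)$ and $(cd)$. This number is the \emph{extremal
distance} $\ell_\D[(ab),(cd)]$.

\begin{theorem}[{\cite[Theorem 1.2]{DMT}}]\label{thm:main}
Let $1\le q<4$ and $M>0$. There is $\eta=\eta(q,M)\in(0,1)$ such that, for all
quads $(\D,a,b,c,d)$ and all boundary conditions $\xi$,
\begin{align*}
\ell_\D[(ab),(cd)]\le M\quad&\Longrightarrow\quad
   \phi_\D^\xi[(ab)\lr(cd)]\ge\eta,\\
\ell_\D[(ab),(cd)]\ge 1/M\quad&\Longrightarrow\quad
   \phi_\D^\xi[(ab)\lr(cd)]\le1-\eta.
\end{align*}
\end{theorem}

Estimates of this kind go back to Russo, Seymour and Welsh \cite{Rus,SW} for
$q=1$. For rectangles with arbitrary boundary conditions, they were proved in
\cite{DHN} for $q=2$ and in \cite{DST} for $1\le q<4$. The latter result,
recalled in \eqref{eq:RSW}, is an input of \cite{DMT}. It is the only result
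beyond textbook material that we use without proof.

General quads were first treated for $q=2$ in \cite{CDH}, by discrete complex
analysis. To our knowledge, the proof of \cite{DMT} is the only one that covers
all $q\in[1,4)$. Chelkak and Wei \cite{CW} recently adapted it to the FK-Ising
model on s-embeddings. They replace its auxiliary Dobrushin domain by a family
of such domains, and rely on \cite{DMT} for the passage to quads.

\subsection{Idea of the proof}\label{sec:idea}

As in \cite{DMT}, the main task is to connect a disc to a nearby free boundary.
In order to cover the dual model too, we call \emph{polygon} the closed region
$\Omega$ bounded by a simple loop of either $\Z^2$ or the dual lattice
$\Z^2+(\frac12,\frac12)$. \emph{A connection to an arc of $\partial\Omega$ means
a connection to a vertex of $\Z^2\cap\Omega$ within distance $1/2$ of that arc.}
For arcs made of edges of $\Z^2$, this is the usual meaning.

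Let $\delta(z)$ be the Euclidean distance from $z\in\mathbb R^2$ to the
complement of $\Omega$. Let $T(z)$ be the event that $B(z,0.9\,\delta(z))$ is
connected to $\partial\Omega$ inside $\Omega\cap B(z,2\delta(z))$, and set
\[
\tau(z):=\phi^0_{\Omega\cap B(z,2\delta(z))}[T(z)].
\]

\begin{proposition}[touching the boundary]\label{prop:touch}
There is $c_0>0$ such that $\tau(z)\ge c_0$ for every polygon $\Omega$ and every
$z$ with $\delta(z)\ge100$.
\end{proposition}

The proof compares two scales whose ratio is a large constant. Take an integer
$N\ge1$, a polygon $\Omega$ and a point $z$ with $R:=\delta(z)\ge10^4N$. Put
\[
r:=\lfloor R/(100N)\rfloor,\qquad n:=Nr,
\]
so that $r\ge100$ and $100n\le R\le101n$. Let $z'\in\partial\Omega$ be at
distance $R$ from $z$. After a rotation of the lattice, $z'-z$ makes an angle of
at most $\pi/4$ with the upward vertical. The point $z'-(0,R/2)$ then lies in
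$B(z,0.74R)$. Move the origin to a vertex within distance $1$ of this point, and
define
\[
Q:=[-5n,5n]\times[0,70n],\qquad L:=[-5n,5n]\times\{0\}.
\]
The numerical values only serve to ensure that
\begin{equation}\label{eq:geo}
L\subset B(z,0.8R),\qquad Q\subset B(z,1.5R),\qquad z'\in\La_{0.6n}((0,50n)).
\end{equation}
Thus $\delta\ge20n$ on the bottom side $L$ of $Q$, while $\partial\Omega$ passes
through the middle of $Q$.

Cut $Q$ into closed $r\times r$ \emph{tiles}. A tile is \emph{good} if
$\delta>3r$ everywhere on it, and \emph{bad} otherwise. Let $G$ be the union of
the good tiles; it contains $L$. Let $F$ be the set of points that are corners
of both a good and a bad tile. Since $\delta$ is $1$-Lipschitz,
\begin{equation}\label{eq:F}
3r<\delta(v)<5r\quad\text{and}\quad B(v,6r)\cap L=\emptyset
\qquad\text{for every }v\in F.
\end{equation}
The expected number of places where the cluster of $L$ approaches the boundary
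is measured by
\[
\cM:=\sum_{v\in F}\phi_G^L[B(v,2r)\lr L].
\]
In the next two statements, the constants do not depend on $N$, $\Omega$ or $z$.

\begin{proposition}[first moment]\label{prop:first}
There are $c_1,\alpha>0$ such that $\cM\ge c_1N^\alpha$.
\end{proposition}

\begin{proposition}[induction step]\label{prop:step}
There is $c_2>0$ with the following property. If $0<\ep\le10^{-3}N^{-2}$ and
$\tau(y)\ge\ep$ for all $y$ with $\delta(y)=r$, then $\tau(z)\ge c_2\,\ep\,\cM$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:touch}]
Fix $N$ such that $c_1c_2N^\alpha\ge1$. Suppose first that
$100\le\delta(z)<10^4N$. Follow the segment from $z$ to a nearest boundary point
by a lattice path, stopped when it first comes within distance $1/2$ of
$\partial\Omega$. This path has bounded length, and $T(z)$ occurs if it is open.
Hence there is $\ep\in(0,10^{-3}N^{-2}]$, depending only on $q$ and $N$, such
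that $\tau(z)\ge\ep$ for all these $z$. For larger $\delta(z)$, we use induction
on $\lfloor\delta(z)\rfloor$. Since $100\le r\le\delta(z)/100$, the two
propositions give $\tau(z)\ge c_1c_2N^\alpha\ep\ge\ep$.
\end{proof}

\subsection{Origin of the simplification}

The hardest part of \cite{DMT} is the first moment estimate. There, the
parafermionic observable is applied in a Dobrushin domain carved out of the
intersection of the given domain with a translate of itself
\cite[Section 5.3]{DMT}. The free arc of this domain has five parts. Three of
them are artificial, and are shown to be negligible by tuning a small parameter,
with the help of mixing and half-plane arm estimates.

Our observation is that the artificial boundary terms need not be small. We write
the boundary identity twice, for the full rectangle $Q$ and for its subgraph
$G$, and subtract. By monotonicity, the three free sides of $Q$ then contribute
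with a favourable sign and can be dropped. The result, Lemma~\ref{lem:compare},
holds for every subgraph containing $L$ and has no error term. Neither the
mixing property nor any infinite-volume measure appears in this paper.

The second simplification concerns general quads. In \cite[Section 4]{DMT},
small extremal distances are treated first, using a geometric fact from
\cite{KS}. Larger ones are reached by chaining conformal images of slit annuli,
which must be discretised. Here, one circuit and two applications of
Proposition~\ref{prop:touch} cross any quad.

Several ideas are borrowed, although we reprove what we use. The overall scheme
and the branching argument behind Proposition~\ref{prop:step} are those of
\cite[Propositions 1.3--1.5]{DMT}; we only shorten that argument, by averaging
conditional probabilities in place of counting activated seeds.
Lemma~\ref{lem:flat} is a variant of \cite[Lemma 1.7]{DMT} and uses the FKG
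inequality in the same way. The local cancellation in Lemma~\ref{lem:compare} is
a real form of the parafermionic relation of Smirnov \cite{Smi} and Riva and
Cardy \cite{RC}. Comparing the boundary identities of two nested domains is a
device of Duminil-Copin and Smirnov for self-avoiding walks \cite{DS}. The
annulus estimate in Lemma~\ref{lem:curve} is classical \cite[Chapter 4]{Ahl},
and serves a related purpose in \cite{KS}.

\subsection{Organisation of the paper}

Section~\ref{sec:back} lists the tools. Proposition~\ref{prop:step} is proved in
Section~\ref{sec:step}, and Theorem~\ref{thm:main} is deduced from
Proposition~\ref{prop:touch} in Section~\ref{sec:quads}.
Section~\ref{sec:first}, which does not rely on those two sections, contains the
comparison inequality and the proof of Proposition~\ref{prop:first}.

\paragraph{Constants.} The letters $c,C$ denote positive constants that may
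change from line to line. They depend only on $q$ and on the parameters shown in
brackets. In particular, they never depend on $N$.

\section{Background}\label{sec:back}

The first three properties below may be found in \cite{Gri}.

\medskip\noindent 1. \emph{FKG inequality.} Increasing events are positively
correlated under $\phi_G^\xi$.

\medskip\noindent 2. \emph{Markov property and monotonicity.} Given the states
of some edges, the other edges follow a random-cluster measure, with the wirings
induced by $\xi$ and by the revealed open edges. The measure $\phi_G^\xi$
increases stochastically when edges are added to $G$ or wirings to $\xi$. In
particular, given all edges outside a subgraph $G'$, the configuration in $G'$
dominates $\phi^0_{G'}$. Each edge is open with conditional probability between
$c$ and $1-c$ (\emph{finite energy}).

\medskip\noindent 3. \emph{Duality.} A dual edge is \emph{dual-open} if the edge
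that it crosses is closed; $\dlr$ denotes connection by such edges. For a
discrete domain $\D$, let $\D^*$ be the graph of dual vertices and dual edges
inside its loop. Under $\phi^1_\D$, the dual configuration on $\D^*$ has law
$\phi^0_{\D^*}$. The edges of the loop are independent of it and of each other,
each being open with probability $p$.

\medskip\noindent 4. \emph{Crossings of rectangles} \cite[Theorem 7]{DST}. For
$1\le q<4$ and $A\ge1$, every lattice rectangle $\cR$ with aspect ratio in
$[1/A,A]$ satisfies
\begin{equation}\label{eq:RSW}
\phi_\cR^0[\text{an open path joins the left and right sides of }\cR]\ge c(A).
\end{equation}
By duality, the probability that there is no such path is also at least $c(A)$,
for any boundary conditions. This is where $q<4$ is needed: \eqref{eq:RSW} is
not expected to hold for $q=4$.

\medskip
We use two standard consequences of \eqref{eq:RSW} and the FKG inequality. Let
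$S\subset\mathbb R^2$ be connected, and let $S^t$ be its closed
$t$-neighbourhood. Write $\Circ(S,t)$ for the event that an open circuit in
$S^t$ surrounds $S$. Then
\begin{equation}\label{eq:circ}
\phi^0_{S^t}[\Circ(S,t)]\ge c(A)\qquad\text{if }t\ge10\text{ and }\diam S\le At.
\end{equation}
Indeed, put $j=\lfloor t/5\rfloor$. Surround each of the boundedly many boxes
$\La_j(x)$, $x\in j\Z^2$, that meet $S$ by an open circuit in $\La_{2j}(x)$, and
take the outer boundary of the union of their insides.

Next, let $\La_k^+:=[-k,k]\times[0,k]$. An \emph{arch} around a vertex $x$ of
the horizontal axis is a simple lattice path in the upper half-plane that meets
the axis only at its endpoints, one on each side of $x$. Three rectangle
crossings (or finite energy, for small $k$) give
\begin{equation}\label{eq:arch}
\phi^0_{\La_k^+\setminus\La_{k/2}}[\text{there is an open arch around }0]\ge c
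\qquad\text{for all }k\ge1.
\end{equation}

Circuits and arches allow us to remove a wiring at a constant cost. Let $W_k$ be
the union of the left, top and right sides of $\La_k^+$, and set
\[
u(k):=\phi_{\La_k^+}^{W_k}[0\lr W_k]\quad(k\ge1),\qquad u(0):=1.
\]

\begin{lemma}\label{lem:unwire}
\textup{(i)} Let $t\ge10$, let $S$ be a lattice segment of length at most $t$,
let $G'\supset S^t$, and let $V$ be a set of vertices outside $S^t$. Then
$\phi^0_{G'}[V\lr S^t]\ge c\,\phi_{G'}^S[V\lr S]$.

\textup{(ii)} For $k\ge1$, the $\phi^0_{\La_k^+}$-probability that $0$ is
connected to an open arch around $0$ avoiding $\La_{k/2}$ is at least $c\,u(k)$.
\end{lemma}

\begin{proof}
For (i), condition on $\Circ(S,t)$ and on the innermost open circuit $g$ around
$S$. The edges outside $g$ follow the measure with $g$ wired, which dominates
their law under $\phi^S_{G'}$. Any path from $V$ to $S$ first reaches $g$
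through these edges. So $V\lr g$ has conditional probability at least
$\phi^S_{G'}[V\lr S]$, and \eqref{eq:circ} concludes. For (ii), argue in the
same way with the outermost open arch and the edges beneath it, using
\eqref{eq:arch}.
\end{proof}

\section{The induction step: proof of Proposition \ref{prop:step}}
\label{sec:step}

Let $\psi:=\phi^L_{\Omega\cap B(z,2R)}$. By \eqref{eq:geo} and
Lemma~\ref{lem:unwire}(i) with $t=R/10$,
\begin{equation}\label{eq:psi}
\tau(z)\ge c\,\psi[L\lr\partial\Omega].
\end{equation}
Split $F\subset r\Z^2$ into classes modulo $13r\Z^2$, and let $I$ be a class
that contributes at least $\cM/169$ to the sum defining $\cM$. Counting the
corners of tiles gives $|I|\le10^3N^2\le1/\ep$.

For $v\in I$, let $z_v$ be the point with $\delta(z_v)=r$ on a shortest segment
from $v$ to $\partial\Omega$. Put
\[
S_v:=B(v,\delta(v)-r/10),\qquad U_v:=\Omega\cap B(v,6r).
\]
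From \eqref{eq:geo}, \eqref{eq:F} and $|z_v-v|=\delta(v)-r$, we see that:
\begin{itemize}
\item the sets $U_v$ are disjoint, lie in $B(z,2R)$ and avoid $L$;
\item $S_v$ contains $B(v,2r)$ and $B(z_v,0.9r)$, and $S_v^{r/10}\subset U_v$;
\item $\Omega\cap B(z_v,2r)$ lies in $U_v$, and avoids $G$ because
      $\delta\le3r$ on it.
\end{itemize}
Consider the increasing event
\[
E_v:=\{B(v,2r)\lr L\text{ in }G\}\cap\Circ(S_v,r/10).
\]
On $E_v\cap T(z_v)$, the circuit meets both the path to $L$ and the path to
$\partial\Omega$, so $L\lr\partial\Omega$.

Write $\omega_G$ for the configuration in $G$, and set
$\psi_v:=\phi^L_{G\cup U_v}$ and $t_v:=\psi_v[E_v\mid\omega_G]$. Then $t_v$ is
an increasing function of $\omega_G$ with values in $[0,1]$. Monotonicity, the
FKG inequality and \eqref{eq:circ} give
\begin{equation}\label{eq:tv}
\psi[t_v]\ge\psi_v[t_v]=\psi_v[E_v]\ge c\,\phi_G^L[B(v,2r)\lr L].
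\end{equation}
Under $\psi$, condition on $\omega_G$ and on all the edges outside $U_v$. The
remaining edges dominate $\psi_v[\,\cdot\mid\omega_G]$. By the FKG inequality
for the latter measure and the third point above, $E_v\cap T(z_v)$ has
conditional probability at least $t_v\tau(z_v)\ge\ep t_v$. Revealing the sets
$U_v$ one after the other, we obtain
\[
\psi[L\lr\partial\Omega\mid\omega_G]\ \ge\ 1-\prod_{v\in I}(1-\ep t_v)\ \ge\
\frac\ep2\sum_{v\in I}t_v ,
\]
where the last inequality holds because $\ep\sum_v t_v\le1$. Take expectations
and use \eqref{eq:tv}, the choice of $I$ and \eqref{eq:psi}. \qed

\section{General quads: from Proposition \ref{prop:touch} to Theorem
\ref{thm:main}}\label{sec:quads}

We may assume that $M\ge1$. Let $\Omega$ be a polygon of either kind, and let
$a,b,c,d$ be distinct vertices of its loop in counterclockwise order. Suppose
that the extremal distance $\ell$ between $(ab)$ and $(cd)$ is at most $M$. We
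first find a single scale $\rho$ at which a crossing can be built.

\begin{lemma}\label{lem:curve}
There exist $\rho>0$ and a simple curve $\Gamma$ from $(ab)$ to $(cd)$, in the
interior of $\Omega$ apart from its endpoints, such that
\begin{itemize}
\item[\textup{(i)}] $\diam\Gamma\le C(M)\rho$;
\item[\textup{(ii)}] every path-connected subset of $\Omega$ that meets $\Gamma$
and has diameter less than $\rho$ avoids $(bc)\cup(da)$, and meets at most one
of $(ab)$ and $(cd)$.
\end{itemize}
\end{lemma}

\begin{proof}
The conformal map defining $\ell$ extends to a homeomorphism
$f:[0,1]\times[0,\ell]\to\Omega$. Call $\diam f(P)$ the \emph{size} of a set
$P$, and put $A:=2e^{7\pi M}$. Consider a subrectangle with aspect ratio in
$[1/(3M),3M]$. We claim that
\begin{itemize}
\item[$(*)$] if two opposite sides are joined in it by a path of size $s$, then
the other two are joined by an axis-parallel segment of size at most $As$.
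\end{itemize}
Indeed, all these segments meet the path. If they all had size larger than $As$,
their images would all cross a fixed round annulus of radii $s$ and $As/2$. The
family of images would then have extremal length at least
$\frac1{2\pi}\log(A/2)>3M$. By conformal invariance, however, its extremal
length is the ratio of the two side lengths, which is at most $3M$.

Let $\cR:=[0,\ell/M]\times[0,\ell]$ and cut it into three equal vertical strips.
Let $\sigma>0$ be the infimum of the sizes of the paths from bottom to top in
$\cR$, and set $\rho:=\sigma/A$. By $(*)$, some horizontal segment across $\cR$
has size at most $2A\sigma$. By $(*)$ again, some vertical segment $P$ across
the middle strip has size at most $2A^2\sigma$. Then $\Gamma:=f(P)$ satisfies
(i).

A path crossing one of the two outer strips horizontally has size at least
$\rho$, since otherwise $(*)$ would contradict the definition of $\sigma$. Hence
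a path-connected set of size less than $\rho$ that meets $P$ stays in
$(0,\ell/M)\times[0,\ell]$. As $\rho<\sigma$, it cannot meet both the bottom and
the top. This proves (ii).
\end{proof}

\paragraph{The lower bound.} We show that
\begin{equation}\label{eq:lower}
\phi_\Omega^0[(ab)\lr(cd)]\ge c(M).
\end{equation}
By monotonicity, this contains the first assertion of Theorem~\ref{thm:main}.

Suppose first that $\rho<1000$. The polygon is a union of unit squares, of which
at most $C(M)$ meet $\Gamma$. These contain a chain of squares, consecutive ones
sharing a side, from a square with a side in $(ab)$ to a square with a side in
$(cd)$. Their sides or their centres, according to the kind of polygon, carry a
path of $\Z^2$ of bounded length that connects $(ab)$ to $(cd)$ in $\Omega$.
Finite energy gives \eqref{eq:lower}.

Suppose now that $\rho\ge1000$, and put $s:=\rho/10$. If $y\in\Gamma$ and
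$\delta(y)\le s$, then by (ii) the disc $B(y,\delta(y))$ meets exactly one of
$(ab)$ and $(cd)$. This divides such points $y$ into two disjoint closed sets,
which contain respectively the start and the end of $\Gamma$. Let $z_1$ be the
last point of $\Gamma$ in the first set, and $z_2$ the next point in the second.
Then $\delta(z_1)=\delta(z_2)=s$, and $\delta\ge s$ on the arc $\Gamma'$ between
them. The set
\[
S:=B(z_1,0.9s)\cup\Gamma'\cup B(z_2,0.9s)
\]
is connected, has diameter at most $C(M)s$, and satisfies
$S^{s/10}\subset\Omega$. By the FKG inequality, monotonicity, \eqref{eq:circ}
and Proposition~\ref{prop:touch},
\[
\phi^0_\Omega[T(z_1)\cap\Circ(S,s/10)\cap T(z_2)]\ge c(M)\,c_0^2 .
\]
On this event, the two paths from $S$ to $\partial\Omega$ meet the circuit, so
they are connected to each other. To see where the first path ends, add to it
the disc $B(z_1,s)$ and a shortest segment from its endpoint to
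$\partial\Omega$. This gives a path-connected subset of $\Omega$ of diameter at
most $4s+1<\rho$ that meets $\Gamma$ and $(ab)$. By (ii), the segment ends on
$(ab)$. Likewise, the second path reaches $(cd)$, and \eqref{eq:lower} follows.

\paragraph{The upper bound.} Let $(\D,a,b,c,d)$ be a quad with
$\ell_\D[(ab),(cd)]\ge1/M$, that is, $\ell_\D[(bc),(da)]\le M$. By monotonicity
it suffices to consider $\phi^1_\D$, under which the dual configuration has law
$\phi^0_{\D^*}$. After a translation by $(\frac12,\frac12)$, $\D^*$ is the graph
of a polygon bounded by a dual loop, so \eqref{eq:lower} applies. With
probability at least $c(M)$, a dual-open path therefore joins a face with a side
in $(bc)$ to a face with a side in $(da)$. Given the configuration on $\D^*$,
these two sides are both closed with probability $(1-p)^2$. In that case no open
path joins $(ab)$ to $(cd)$. This proves Theorem~\ref{thm:main}, with
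$\eta=(1-p)^2c(M)$. \qed

\section{The first moment: proof of Proposition \ref{prop:first}}
\label{sec:first}

We prove the comparison inequality, then an estimate for a flat boundary, and
finally combine the two.

\subsection{Comparing a rectangle with a subgraph}

In this subsection, $Q$ is any lattice rectangle, $L$ is its bottom side, and
$G$ is any graph with $L\subset G\subset Q$. When $L$ is wired, its edges have
no influence on the others, so from now on we declare them open. Let
$\partial_QG$ be the set of vertices of $G$ incident to an edge of $Q$ that is
not in $G$. Let $\mathbf N^*$ be the number of faces of $Q$ that have a side on
$L$ and are joined to the outside of $Q$ by a dual-open path.

\begin{lemma}[comparison inequality]\label{lem:compare}
For all $Q$, $L$ and $G$ as above,
\[
\phi_G^L[\mathbf N^*]-\phi_Q^L[\mathbf N^*]\ \le\
4\sum_{x\in\partial_QG}\phi_G^L[x\lr L].
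\]
\end{lemma}

\begin{proof}
Define $\theta\in(0,\pi/3]$ by $2\cos\theta=\sqrt q$. Thicken the cluster of $L$
by adding $[-\frac14,\frac14]^2$ to it. Let $\gamma$ be the simple curve that
follows the outer boundary of this set clockwise, from the point $\frac14$ to
the left of $L$ to the point $\frac14$ to the right of $L$.

We say that $\gamma$ \emph{visits} a closed edge of $\Z^2$ when it crosses it,
and an open edge when it passes at distance $\frac14$ from its midpoint. A visit
has a \emph{sign} $s$, equal to $+1$ for a closed edge and $-1$ for an open one.
It also has an \emph{index} $w$, equal to $1$ plus the number of left turns
minus the number of right turns made by $\gamma$ so far. Thus $\gamma$ is
heading in the direction $e^{i\pi w/2}$. For an edge $e$ of $\Z^2$, set
\[
X_e:=\sum_{\text{visits of }e}s\cos(\theta w).
\]

\emph{Boundary edges.} Move the left, top and right sides of $Q$ outwards by
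$\frac14$, and its bottom side inwards by $\frac14$. Apart from its first and
last quarter unit, $\gamma$ is a simple curve in the resulting rectangle, from
one bottom corner to the other. Its winding is therefore determined whenever it
runs along a side: the index is $1$ on the left, $-1$ on the right, and $0$ on
the top and bottom. An edge leaving $Q$ through its left, top or right side is
visited, once, exactly when its endpoint in $Q$ is connected to $L$. An edge of
$L$ is visited, once, exactly when the face above it is counted by
$\mathbf N^*$. Hence
\begin{equation}\label{eq:bdry}
\sum_{e\in L}X_e=-\mathbf N^*,\qquad\sum_{e\notin Q}X_e=Y,
\end{equation}
where
\[
Y:=\#\{x\in\text{top side}:x\lr L\}
  +\cos\theta\cdot\#\{x\in\text{left or right side}:x\lr L\}.
\]
All we shall need about $Y$ is that it is increasing.

\emph{The total is deterministic.} Between two consecutive visits, $\gamma$
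turns right if both edges are closed, turns left if both are open, and goes
straight otherwise. So consecutive visits $(w,s)$ and $(w',s')$ satisfy
$w'+s'/2=w-s/2$. Since
\[
2\sin(\theta/2)\,s\cos(\theta w)
  =\sin\big(\theta(w+s/2)\big)-\sin\big(\theta(w-s/2)\big),
\]
the sum over all visits telescopes. The first visit is $(1,1)$ and the last is
$(-1,1)$, so
\begin{equation}\label{eq:total}
\sum_eX_e=\frac{\sin(3\theta/2)}{\sin(\theta/2)}=1+\sqrt q .
\end{equation}

\emph{Random edges contribute nothing on average.} Let $e$ be an edge of $G$
that is not in $L$. Pair the configurations that differ only at $e$. The two
curves of a pair agree until they reach $e$, so either both visit $e$ or neither
does. If both do, there are two cases, according to the configuration in which
$e$ is closed.
\begin{itemize}
\item Exactly one endpoint of $e$ is connected to $L$. Then $e$ is visited once
when closed. Opening it merges two clusters, and so divides the probability by
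$\sqrt q$. The curve now makes a detour around the added cluster and visits $e$
twice.
\item Both endpoints are connected to $L$. Then $e$ is visited twice when
closed. Opening it multiplies the probability by $\sqrt q$. This cuts off the
part of the curve between the two visits and leaves a single visit.
\end{itemize}
In both cases, one configuration has a single visit $(w,s)$ and is $\sqrt q$
times as likely as the other, which has two visits of sign $-s$. The two curves
have the same indices before the first visit to $e$. They also have the same
indices after the last visit, since they coincide there and both end with index
$-1$. The relation between consecutive visits then shows that the two visits
have indices $w+s$ and $w-s$. The contribution of the pair is thus a multiple of
\[
\sqrt q\cos(\theta w)-\cos(\theta(w+1))-\cos(\theta(w-1))=0 ,
\]
and $\phi_G^L[X_e]=0$.

\emph{Subtraction.} Taking expectations in \eqref{eq:total} and using
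\eqref{eq:bdry}, we find
\[
1+\sqrt q+\phi_G^L[\mathbf N^*]-\phi_G^L[Y]
   =\sum_{e\in Q\setminus G}\phi_G^L[X_e].
\]
For $G=Q$ the right-hand side is zero. Subtract this special case, and use
$\phi_G^L[Y]\le\phi_Q^L[Y]$:
\[
\phi_G^L[\mathbf N^*]-\phi_Q^L[\mathbf N^*]
   \le\sum_{e\in Q\setminus G}\phi_G^L[X_e].
\]
An edge $e$ of $Q\setminus G$ is closed, so $X_e$ is at most the number of its
endpoints that are connected to $L$. Each such endpoint lies in $\partial_QG$
and is counted at most four times.
\end{proof}

\subsection{An estimate on a flat boundary}

For $n\ge1$, let $H:=[-4n,4n]\times[0,60n]$ and $\Delta:=\La_n((0,50n))$, and
set
\[
m(n):=\sum_{x\in[-4n,4n]\times\{0\}}\phi_H^0[x\lr\Delta].
\]

\begin{lemma}\label{lem:flat}
There is $\alpha\in(0,1)$ such that
$\sum_{k=0}^ru(k)\le C(r/n)^\alpha\,m(n)$ for all $1\le r\le n$.
\end{lemma}

\begin{proof}
Let $\mathbf x$ be the leftmost vertex of the bottom side of $H$ that is
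connected to $\Delta$, if there is one. By the dual form of \eqref{eq:RSW} and
the FKG inequality, with probability at least $c$ no open path joins
$[-4n,-n]\times\{0\}$ to the top or right side of $[-4n,0]\times[0,n]$. This
event does not depend on the edges of $[0,n]\times[0,50n]$. Conditionally on it,
that rectangle is crossed vertically with probability at least $c$. Therefore
\begin{equation}\label{eq:leftmost}
\phi_H^0\big[\mathbf x\in[-n,n]\times\{0\}\big]\ge c.
\end{equation}

Fix $1\le k\le n$. For a vertex $x\in[-2n,2n]\times\{0\}$, let
$A_x:=\{\La_{k/2}(x)\lr\Delta\}$. If $|\mathbf x-x|\le k/2$, then $A_x$ occurs.
Moreover, $\La_n(x)\setminus\La_{k/2}(x)$ contains no open arch around $x$,
since the left endpoint of such an arch would be connected to $\Delta$. The
absence of such an arch is a decreasing event. By \eqref{eq:arch}, applied in at
least $\log_2(n/k)$ disjoint half-annuli, it has probability at most
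$(k/n)^\alpha$ for some constant $\alpha\in(0,1)$. The FKG inequality gives
\[
\phi_H^0[\,|\mathbf x-x|\le k/2\,]\le(k/n)^\alpha\,\phi_H^0[A_x].
\]
Summing over $x$ and using \eqref{eq:leftmost}, we get
$\sum_x\phi^0_H[A_x]\ge ck(n/k)^\alpha$.

If $A_x$ occurs and $x$ is connected to an open arch around $x$ in
$\La_k(x)\setminus\La_{k/2}(x)$, then $x\lr\Delta$. By
Lemma~\ref{lem:unwire}(ii) and the FKG inequality,
\[
m(n)\ge c\,u(k)\sum_x\phi^0_H[A_x]\ge c\,u(k)\,k\,(n/k)^\alpha .
\]
That is, $u(k)\le Ck^{\alpha-1}n^{-\alpha}m(n)$. Sum over $1\le k\le r$ and note
that $u(0)\le Cu(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:first}}

We return to the graphs $Q$, $L$ and $G$ of Section~\ref{sec:idea}, and estimate
the two sides of Lemma~\ref{lem:compare}.

\paragraph{The left-hand side.} Some curve joins $z'$ to infinity outside the
interior of $\Omega$. Following it, we obtain an infinite self-avoiding dual
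path $Z$ that starts within distance $1$ of $z'$ and on which $\delta\le2$. It
crosses no edge of $G$, so it is dual-open under $\phi_G^L$. Write $Q^c$ for the
set of faces outside $Q$. For any face $y$, monotonicity gives
\[
\phi_G^L[y\dlr Q^c]=\phi_G^L[y\dlr Q^c\cup Z]\ge\phi_Q^L[y\dlr Q^c\cup Z].
\]
Summing over the faces $y$ of $Q$ with a side on $L$, we deduce that
\begin{equation}\label{eq:diff}
\phi_G^L[\mathbf N^*]-\phi_Q^L[\mathbf N^*]\ge
\sum_y\phi_Q^L[y\dlr Z\text{ but not }y\dlr Q^c].
\end{equation}

Let $Q':=[-4n,4n+1]\times[0,60n+1]$, so that $(Q')^*=H+(\frac12,\frac12)$. Put
$\Delta^*:=\Delta+(\frac12,\frac12)$. By \eqref{eq:RSW} and the FKG inequality,
$Q\setminus Q'$ contains an open arch around $0$ with $\phi_Q^L$-probability at
least $c$. Condition on this event. Then no face of $Q'$ is dual-connected to
$Q^c$, and the dual configuration on $(Q')^*$ dominates $\phi^0_{(Q')^*}$.

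By \eqref{eq:geo}, the path $Z$ starts in $\Delta^*$. Hence a bottom face $y$ of
$Q'$ is dual-connected to $Z$ as soon as $y\dlr\Delta^*$ and a dual-open circuit
surrounds $\Delta^*$ within distance $n$ of it. By \eqref{eq:circ} and the FKG
inequality for $\phi^0_{(Q')^*}$, \eqref{eq:diff} yields
\begin{equation}\label{eq:LHS}
\phi_G^L[\mathbf N^*]-\phi_Q^L[\mathbf N^*]\ge c\,m(n).
\end{equation}

\paragraph{The right-hand side.} A vertex $x\in\partial_QG$ belongs to a good
tile and to a bad tile. So either $x\in F$, or $x$ lies on their common side at
a distance $k\in[1,r/2]$ from an endpoint $v\in F$ of that side. In the second
case, the part of $\La_k(x)$ in the good tile is a copy of $\La_k^+$. It lies in
$B(v,2r)$, avoids $L$, and is attached to the rest of $G$ only along the copy of
$W_k$. For $x$ to be connected to $L$, this copy of $W_k$ must be connected to
$L$ outside the half-box and to $x$ inside it. Conditioning on the edges outside
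the half-box, we get
\[
\phi_G^L[x\lr L]\le u(k)\,\phi_G^L[B(v,2r)\lr L].
\]
This also holds in the first case, with $v=x$ and $k=0$. Each pair $(v,k)$
arises from at most four vertices $x$. By Lemma~\ref{lem:flat},
\begin{equation}\label{eq:RHS}
\sum_{x\in\partial_QG}\phi_G^L[x\lr L]\ \le\ 4\,\cM\sum_{k=0}^ru(k)\ \le\
CN^{-\alpha}m(n)\,\cM .
\end{equation}

Insert \eqref{eq:LHS} and \eqref{eq:RHS} into Lemma~\ref{lem:compare} and divide
by $m(n)>0$. This gives $\cM\ge c_1N^\alpha$, which proves
Proposition~\ref{prop:first} and completes the proof of
Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{DMT21}

\bibitem[Ahl73]{Ahl} L.~V. Ahlfors, \emph{Conformal Invariants: Topics in
Geometric Function Theory}, McGraw-Hill, 1973.

\bibitem[BD12]{BD} V. Beffara and H. Duminil-Copin, The self-dual point of the
two-dimensional random-cluster model is critical for $q\ge1$, \emph{Probab.
Theory Related Fields} 153 (2012).

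\bibitem[CDH16]{CDH} D. Chelkak, H. Duminil-Copin and C. Hongler, Crossing
probabilities in topological rectangles for the critical planar FK-Ising model,
\emph{Electron. J. Probab.} 21 (2016), no.~5.

\bibitem[CW26]{CW} D. Chelkak and Y. Wei, Strong RSW estimates for the FK-Ising
model on s-embeddings, arXiv:2610.11990.

\bibitem[DHN11]{DHN} H. Duminil-Copin, C. Hongler and P. Nolin, Connection
probabilities and RSW-type bounds for the two-dimensional FK Ising model,
\emph{Comm. Pure Appl. Math.} 64 (2011).

\bibitem[DMT21]{DMT} H. Duminil-Copin, I. Manolescu and V. Tassion, Planar
random-cluster model: fractal properties of the critical phase, \emph{Probab.
Theory Related Fields} 181 (2021), 401--449; arXiv:2007.14707.

\bibitem[DS12]{DS} H. Duminil-Copin and S. Smirnov, The connective constant of
the honeycomb lattice equals $\sqrt{2+\sqrt2}$, \emph{Ann. of Math.} 175 (2012).

\bibitem[DST17]{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion,
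Continuity of the phase transition for planar random-cluster and Potts models
with $1\le q\le4$, \emph{Comm. Math. Phys.} 349 (2017); arXiv:1505.04159.

\bibitem[Gri06]{Gri} G. Grimmett, \emph{The Random-Cluster Model}, Springer,
2006.

\bibitem[KS17]{KS} A. Kemppainen and S. Smirnov, Random curves, scaling limits
and Loewner evolutions, \emph{Ann. Probab.} 45 (2017).

\bibitem[Ope26]{OAI} OpenAI, Square-lattice FK interfaces and nested loops for
$1\le q<4$, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[RC06]{RC} V. Riva and J. Cardy, Holomorphic parafermions in the Potts
model and stochastic Loewner evolution, \emph{J. Stat. Mech.} (2006), P12001.

\bibitem[Rus78]{Rus} L. Russo, A note on percolation, \emph{Z. Wahrsch. Verw.
Gebiete} 43 (1978).

\bibitem[Smi10]{Smi} S. Smirnov, Conformal invariance in random cluster models.
I. Holomorphic fermions in the Ising model, \emph{Ann. of Math.} 172 (2010),
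1435--1467.

\bibitem[SW78]{SW} P.~D. Seymour and D.~J.~A. Welsh, Percolation probabilities
on the square lattice, \emph{Ann. Discrete Math.} 3 (1978).

\end{thebibliography}
\end{document}
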